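\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\setenumerate[1]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\boV}{\mathcal{V}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boM}{\mathcal{M}}
\newcommand{\NE}{\mathcal{NE}(\R)}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

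\begin{document}

\title{Gray solitons of nonlocal Gross--Pitaevskii equations:\\ a short proof of existence at every subsonic speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Laire and L\'opez-Mart\'inez on the existence of gray solitons with prescribed subsonic speed for the one-dimensional nonlocal Gross--Pitaevskii equation. One explicit test function shows that all Palais--Smale sequences of the action are bounded, so the classical mountain pass lemma applies directly. It is enough that the positive part of the potential have second moment less than $5/6$, whereas the original hypotheses force a nonnegative potential with second moment less than $1/2$. The same estimate yields the nonlocal-to-local limit. We also give a brief proof of their theorem on oscillations, in a stronger form.
\end{abstract}

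\noindent\emph{Keywords:} nonlocal Gross--Pitaevskii equation, traveling waves, dark solitons, mountain pass lemma, Palais--Smale sequences.

\section{Introduction}

\subsection{The problem}

Bose gases with interactions of nonzero range, and light beams in defocusing media with a nonlocal response, are modeled by the equation
\begin{equation}\label{NGP}
i\partial_t\Psi=\partial_{xx}\Psi+\Psi\big(\W*(1-|\Psi|^2)\big),\quad\text{in }\R\times\R,
\end{equation}
where $|\Psi|\to1$ as $|x|\to\infty$. The potential $\W$ will always satisfy:
\begin{enumerate}[label=(H\arabic*),ref=\textup{(H\arabic*)},start=0]
\item\label{H0} $\W$ is a real, finite, even Borel measure on $\R$, and $\W(\R)=1$.
\end{enumerate}
We write $\W=\W^+-\W^-$ for its Jordan decomposition, $\|\W\|_{\boM}$ for its total variation, and $\wh\W(\xi)=\int_\R e^{-iy\xi}d\W(y)$. A traveling wave $\Psi(x,t)=u(x-ct)$ solves \eqref{NGP} when
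\begin{equation}\label{TW}\tag{$S(\W,c)$}
icu'+u''+u\big(\W*(1-|u|^2)\big)=0,\quad\text{in }\R.
\end{equation}
We look for $u$ in the spaces
\[
\boE(\R)=\{u\in H^1_\loc(\R;\C): u'\in L^2(\R),\ 1-|u|^2\in L^2(\R)\},\qquad
\NE=\{u\in\boE(\R):\inf_\R|u|>0\}.
\]
Setting $\eta=1-|u|^2$, the energy of $u$ is
\[
E(u)=\frac12\int_\R|u'|^2+\frac14\int_\R(\W*\eta)\eta .
\]
Nonconstant solutions are called nontrivial, and those in $\NE$ are the \emph{gray solitons}. For $\W=\delta_0$ and $c\in(0,\sqrt2)$ there is the explicit one (see \cite{BGS})
\begin{equation}\label{soliton}
\bu_c(x)=\sqrt{\frac{2-c^2}{2}}\tanh\Big(\frac{\sqrt{2-c^2}}{2}\,x\Big)-\frac{ic}{\sqrt2}.
\end{equation}

For nonlocal potentials, de Laire and Mennuni \cite{dLM} obtained solitons by minimizing the energy at fixed momentum, a method that does not prescribe the speed. De Laire and L\'opez-Mart\'inez \cite{dLLM22} then proved existence for almost every speed in an interval, and for every subsonic speed for certain potentials with an atom at the origin. Numerical solutions are computed in \cite{DdLLM}. For integrable potentials, the main existence theorem of \cite{dLLM24} is the following.

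\begin{theorem}[{\cite[Theorem 1.4]{dLLM24}}]\label{thm:source}
Let $c\in(0,\sqrt2)$, let $\W\in L^1(\R)$ satisfy \ref{H0}, and suppose that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\wh\W\in W^{1,\infty}(\R)$, and either $\wh\W\in W^{2,\infty}(\R)$ or $\xi(\wh\W)'(\xi)$ is bounded and a.e.\ continuous;
\item $\wh\W\geq0$, and $(\wh\W)'(\xi)\geq-m\xi$ for a.e.\ $\xi>0$, where $m\in[0,1)$;
\item $\W\geq0$, and $\sigma:=\inf_{(-\tau,\tau)}\W>0$, where $0<\tau<\pi/\sqrt{8+2c^2}$;
\item $m\,(1+c^2/4)\sec\big(\tfrac\tau2\sqrt{8+2c^2}\big)<\tau\sigma$.
\end{enumerate}
Then \eqref{TW} has a nontrivial solution in $\NE$.
\end{theorem}

The known proof is spread over \cite{dLLM22} and \cite{dLLM24}. It adapts the deformation lemma to a singular functional on an open subset of $H^1(\R)$. Since the Palais--Smale sequences are not known to be bounded, it uses the monotonicity trick \cite{Struwe,Jeanjean}, which gives solutions for almost every speed. The remaining speeds are reached by a limit $c_n\to c$. This requires an $L^\infty$-bound with a good constant, obtained by a comparison argument inspired by \cite{HR}, together with a Pohozaev identity and a profile decomposition. The passage from almost every speed to every speed is also the main difficulty for the local equation in the plane \cite{BR}, where it was recently achieved by means of the Morse index \cite{GLQW}.

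Our purpose is to prove Theorem~\ref{thm:source} without any of these steps. We work at the given speed and show that every Palais--Smale sequence is bounded. Apart from basic facts about $H^1(\R)$, the only result we use is the mountain pass lemma.

\subsection{Hypotheses and main results}

\subsubsection{Existence results}

For $c\in(0,\sqrt2)$, we replace conditions (a)--(d) by a bound on a truncated second moment:
\begin{enumerate}[label=(H\arabic*),ref=\textup{(H\arabic*)},start=1]
\item\label{H1} $\displaystyle m_c(\W):=\int_\R\min\Big\{y^2,\frac{10}{2-c^2}\Big\}\,d\W^+(y)<\frac56$.
\end{enumerate}

\begin{theorem}\label{thm:existence}
Let $c\in(0,\sqrt2)$ and assume \ref{H0} and \ref{H1}. Then \eqref{TW} has a nontrivial solution $u\in\NE$. Its energy is bounded by a constant depending only on $c$, on an upper bound for $\|\W\|_{\boM}$, and on an upper bound less than $5/6$ for $m_c(\W)$.

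In particular, if $\int_\R y^2d\W^+(y)<5/6$, then there is a gray soliton for every $c\in(0,\sqrt2)$.
\end{theorem}

This contains Theorem~\ref{thm:source} in full.

\begin{proof}[Proof of Theorem~\ref{thm:source} from Theorem~\ref{thm:existence}]
By (c), $2\tau\sigma\leq\int_\R\W=1$, so (d) gives $m<1/2$. Integrating the inequality in (b), we get $1-\wh\W(\xi)\leq m\xi^2/2$. Since $\W\geq0$, Fatou's lemma yields
\[
\int_\R y^2\W(y)\,dy\leq\liminf_{\xi\to0}\int_\R\frac{2(1-\cos(\xi y))}{\xi^2}\,\W(y)\,dy\leq m<\frac12 .
\]
Hence \ref{H1} holds.
\end{proof}

Let us describe the proof of Theorem~\ref{thm:existence}. As in \cite{dLLM22}, we reduce \eqref{TW} to a variational equation for $\rho=|u|$. We take $v=\log\rho$ as the unknown, so that the action $J$ is smooth on the whole of $H^1(\R)$. The new ingredient is the inequality
\begin{equation}\label{intro:key}
4J(v)+2J'(v)\Big[\frac{1-\rho^2}{1+2\rho^2}\Big]\geq \alpha\,\|1-\rho\|_{H^1(\R)}^2,\quad\text{for all }v\in H^1(\R),
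\end{equation}
with some $\alpha>0$. It plays the role of the superquadraticity condition of Ambrosetti and Rabinowitz \cite{AR}. The other steps are classical. The singular term keeps $\rho$ away from zero, as in Gordon's strong force argument \cite{Gordon}, and a nonzero weak limit is found by translation, as is usual for homoclinic orbits \cite{Rab}.

We do not claim that $5/6$ is optimal. Moreover, the results of \cite{dLLM22} cover some potentials that do not satisfy \ref{H1}.

\subsubsection{Nonlocal-to-local limit}

The remaining two theorems are complements, and the existence proof does not use them. First, consider a family $\{\W_\lambda\}_{\lambda\in(0,\lambda_*)}$ satisfying \ref{H0} and concentrating at the origin:
\begin{enumerate}[label=(H\arabic*),ref=\textup{(H\arabic*)},start=2]
\item\label{H2} $\sup_\lambda\|\W_\lambda\|_{\boM}<\infty$, and $\int_\R\min\{|y|,1\}\,d|\W_\lambda|(y)\to0$ as $\lambda\to0$.
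\end{enumerate}
We denote by $E_\lambda$ the energy associated with $\W_\lambda$.

\begin{theorem}\label{thm:limit}
Let $c\in(0,\sqrt2)$ and assume \ref{H2}. For small $\lambda$ there are nontrivial solutions $u_\lambda\in\NE$ to $(S(\W_\lambda,c))$ with $\sup_\lambda E_\lambda(u_\lambda)<\infty$. For any such family there are $x_\lambda,\theta_\lambda\in\R$ such that
\[
e^{i\theta_\lambda}u_\lambda(\cdot+x_\lambda)\to\bu_c,\quad\text{as }\lambda\to0,
\]
in $W^{k,\infty}_\loc(\R)$ for all $k\geq0$, weakly-$*$ in $L^\infty(\R)$, and weakly in $\dot H^1(\R)$.
\end{theorem}

Remark~\ref{rem:compare} compares this statement with \cite[Theorem 1.6]{dLLM24}.

\subsubsection{Monotonicity results}

The linearization of the equation for $\eta$ around $0$ is $\eta''+c^2\eta=2\W*\eta$. It has no real exponential solution under the following condition, in which the integral may be infinite:
\begin{enumerate}[label=(H\arabic*),ref=\textup{(H\arabic*)},start=3]
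\item\label{H3} $\W\geq0$, and $s^2+c^2<2\int_\R e^{-sy}d\W(y)$ for all $s\geq0$.
\end{enumerate}

\begin{theorem}\label{thm:sign}
Let $c\in[0,\sqrt2)$ and assume \ref{H0} and \ref{H3}. If $u\in\boE(\R)$ is a nontrivial solution to \eqref{TW}, then $\eta=1-|u|^2$ takes both positive and negative values. In particular, there are $x_1<x_2<x_3$ at which $\eta'$ has alternating signs.
\end{theorem}

Theorem~1.10 of \cite{dLLM24} assumes \ref{H3} with $(s+c)^2$ in place of $s^2+c^2$, for integrable potentials bounded below near the origin. It excludes profiles $\eta$ of one sign that are also monotone near $-\infty$. It is therefore contained in Theorem~\ref{thm:sign}. Condition \ref{H3} is itself proposed in \cite{dLLM24}, where it is shown to force oscillations for $c=0$ and for two exponential kernels. The general argument there follows \cite{BNPR} and uses Harnack estimates and a blow-up at infinity. We instead multiply by a Gaussian and integrate, in the spirit of the test function method \cite{MP}.

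\subsection{Examples and applications}

For $\lambda>0$, we consider four potentials studied in \cite{dLLM24}.

\begin{corollary}\label{cor:examples}
There is a gray soliton for every $c\in(0,\sqrt2)$ in each of the following cases:
\begin{enumerate}
\item $\W_\lambda(x)=\frac1{2\lambda\sqrt\pi}e^{-x^2/(4\lambda^2)}$ or $\W_\lambda(x)=\frac1{2\lambda}e^{-|x|/\lambda}$, with $\lambda^2<5/12$;
\item $\W_\lambda=\frac1{2\lambda}\mathbf 1_{[-\lambda,\lambda]}$, with $\lambda^2<5/2$;
\item $\W_\lambda=2\delta_0-\frac12(\delta_{-\lambda}+\delta_\lambda)$, with any $\lambda>0$.
\end{enumerate}
Moreover, Theorem~\ref{thm:limit} applies to all four families.
\end{corollary}

In case (i), the hypotheses of Theorem~\ref{thm:source} can hold only if $\lambda^2<1/4$. That theorem does not apply to (ii) or (iii). For these two potentials, \cite{dLLM22} gives almost every subsonic speed, and it gives every subsonic speed in case (iii) when $\lambda$ is below a threshold.

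\subsubsection*{Organization of the paper}
Section~\ref{sec:estimates} contains inequality \eqref{intro:key} and the bound on Palais--Smale sequences, and Section~\ref{sec:existence} completes the proof of Theorem~\ref{thm:existence}. Theorems~\ref{thm:limit} and \ref{thm:sign} are proved in Sections~\ref{sec:limit} and \ref{sec:sign}, and the examples are checked in Section~\ref{sec:examples}.

\section{A priori estimates}\label{sec:estimates}

We first recall, with its proof, the reduction in \cite{dLLM22} of \eqref{TW} to the scalar equation
\begin{equation}\label{eq:rho}
-\rho''+\frac{c^2}4(\rho^{-3}-\rho)=\rho\,(\W*\eta),\qquad\eta=1-\rho^2 .
\end{equation}
Only part (i) of the next lemma is needed for Theorem~\ref{thm:existence}.

\begin{lemma}\label{lem:reduction}
Let $c\geq0$.
\begin{enumerate}
\item If $\rho\in1+H^1(\R)$ is a positive weak solution to \eqref{eq:rho} and
\begin{equation}\label{eq:theta}
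\theta'=\frac c2(\rho^{-2}-1),
\end{equation}
then $u=\rho e^{i\theta}$ belongs to $\NE$ and solves \eqref{TW}.
\item If $u\in\boE(\R)$ solves \eqref{TW}, then $u\in\boC^2(\R)\cap W^{1,\infty}(\R)$ and $\rho=|u|\to1$ at $\pm\infty$. On any interval where $\rho>0$, we have $u=\rho e^{i\theta}$ with \eqref{eq:rho} and \eqref{eq:theta}. If $c>0$, then $\rho>0$ in $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho>0$ is of class $\boC^2$ and \eqref{eq:theta} holds, then $u=\rho e^{i\theta}$ satisfies
\begin{equation}\label{eq:polar}
e^{-i\theta}(icu'+u'')=\rho''-\rho\,\theta'(\theta'+c)+\frac i\rho\Big(\rho^2\Big(\theta'+\frac c2\Big)\Big)'=\rho''-\frac{c^2}4(\rho^{-3}-\rho).
\end{equation}
In case (i), $\rho$ is bounded above and away from zero, and it is $\boC^2$ by \eqref{eq:rho}. Also, $|u'|^2=(\rho')^2+c^2\eta^2/(4\rho^2)$ is integrable. Thus (i) follows from \eqref{eq:polar}.

In case (ii), $1-\rho$ is uniformly continuous and $|1-\rho|\leq|\eta|\in L^2(\R)$, so $\rho\to1$ at infinity. The equation then gives $u'\in H^1(\R)$ and $u\in\boC^2(\R)$. It also shows that $\operatorname{Im}(\bar uu')+c\rho^2/2$ has zero derivative. Letting $x\to\infty$, we find $\operatorname{Im}(\bar uu')=c\eta/2$. This excludes zeros of $u$ if $c>0$, and it gives \eqref{eq:theta} wherever $\rho>0$. Then \eqref{eq:rho} follows from \eqref{eq:polar}.
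\end{proof}

For the rest of this section and in the next one, we fix $c\in(0,\sqrt2)$ and numbers $K$ and $\bar m$ with
\[
\|\W\|_{\boM}\leq K,\qquad m_c(\W)\leq\bar m<5/6 .
\]
Constants depend only on $c$, $K$ and $\bar m$, unless stated otherwise. We equip the real space $H^1(\R)$ with the equivalent norm
\[
\|f\|^2=\|f'\|_{L^2}^2+\kappa\|f\|_{L^2}^2,\qquad\kappa=\tfrac25(2-c^2),
\]
and denote the dual norm by $\|\cdot\|_*$.

Let $\Delta_yf(x)=f(x)-f(x-y)$. Since $\W$ is even and has mass one, expanding the product gives
\begin{equation}\label{eq:diff}
\int_\R(\W*f)g=\int_\R fg-\frac12\iint_{\R^2}\Delta_yf\,\Delta_yg\,dx\,d\W(y),\quad\text{for }f,g\in L^2(\R).
\end{equation}
Moreover, $\|\Delta_yf\|_{L^2}^2\leq\min\{y^2\|f'\|_{L^2}^2,4\|f\|_{L^2}^2\}\leq\min\{y^2,4/\kappa\}\|f\|^2$, and $4/\kappa=10/(2-c^2)$. Hence
\begin{equation}\label{eq:moment}
\iint_{\R^2}(\Delta_yf)^2\,dx\,d\W^+(y)\leq\bar m\|f\|^2,\quad\text{for }f\in H^1(\R).
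\end{equation}

For $v\in H^1(\R)$, we always write $\rho=e^v$ and $\eta=1-\rho^2$, and we define the action
\begin{equation}\label{def:J}
J(v)=\frac12\int_\R(\rho')^2+\frac14\int_\R(\W*\eta)\eta-\frac{c^2}8\int_\R\frac{\eta^2}{\rho^2}.
\end{equation}
Since $H^1(\R)$ is a Banach algebra, $\rho-1$, $\eta$ and $\eta/\rho=-2\sinh v$ are smooth functions of $v$ with values in $H^1(\R)$. Therefore $J$ is smooth on $H^1(\R)$, and
\begin{equation}\label{eq:dJ}
J'(v)[h]=\int_\R\rho'(\rho h)'-\int_\R(\W*\eta)\rho^2h+\frac{c^2}4\int_\R\frac{\eta(1+\rho^2)}{\rho^2}\,h .
\end{equation}
Taking $h=\vp/\rho$, we see that $J'(v)=0$ if and only if $\rho$ is a weak solution to \eqref{eq:rho}.

The next result is the precise form of \eqref{intro:key}.

\begin{proposition}\label{prop:key}
Let $v\in H^1(\R)$ and $\psi=\eta/(1+2\rho^2)$. Then $\|\psi\|\leq3\|1-\rho\|$ and
\begin{equation}\label{eq:key}
4J(v)+2J'(v)[\psi]\geq\frac{5-6\bar m}8\,\|1-\rho\|^2 .
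\end{equation}
\end{proposition}

\begin{proof}
We have $|\psi|\leq2|1-\rho|$ and $\psi'=-6\rho\rho'/(1+2\rho^2)^2$, so $|\psi'|\leq3|\rho'|$. This proves the first claim.

We combine \eqref{def:J} and \eqref{eq:dJ} term by term. Since $\eta=(1+2\rho^2)\psi$,
\begin{gather*}
2(\rho')^2+2\rho'(\rho\psi)'=\frac{2(2-\rho^2+2\rho^4)}{(1+2\rho^2)^2}(\rho')^2=\Big(\frac58+\frac38\Big(\frac{3-2\rho^2}{1+2\rho^2}\Big)^2\Big)(\rho')^2,\\
\eta-2\rho^2\psi=\psi,\qquad\qquad-\frac{\eta^2}{\rho^2}+\frac{\eta(1+\rho^2)}{\rho^2}\psi=-\eta\psi .
\end{gather*}
Consequently,
\begin{equation}\label{eq:key1}
4J(v)+2J'(v)[\psi]\geq\frac58\int_\R(\rho')^2+\int_\R(\W*\eta)\psi-\frac{c^2}2\int_\R\eta\psi .
\end{equation}
To estimate the nonlocal term, put $a=\rho(x)$ and $b=\rho(x-y)$. Then
\[
0\leq\Delta_y\eta\,\Delta_y\psi=\frac{3(a+b)^2(a-b)^2}{(1+2a^2)(1+2b^2)}\leq\frac32(a-b)^2,
\]
because $(1+2a^2)(1+2b^2)=2(a+b)^2+(1-2ab)^2$. By the first inequality, we may discard $\W^-$ in \eqref{eq:diff}. By the second one and \eqref{eq:moment},
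\[
\int_\R(\W*\eta)\psi\geq\int_\R\eta\psi-\frac{3\bar m}4\|1-\rho\|^2 .
\]
Finally, $\eta\psi=(1-\rho)^2(1+\rho)^2/(1+2\rho^2)\geq(1-\rho)^2/2$, so that
\[
\Big(1-\frac{c^2}2\Big)\eta\psi\geq\frac58\kappa(1-\rho)^2 .
\]
Inserting the last two estimates in \eqref{eq:key1} gives \eqref{eq:key}.
\end{proof}

\begin{remark}
The choice of $\psi$ comes from the borderline case $\W=\delta_0$, $c=\sqrt2$. There the terms of $J$ without derivatives have density $P=-\eta^3/(4\rho^2)$, and $\psi$ is the solution of $4P+2\psi\,\partial_vP=0$.
\end{remark}

\begin{corollary}\label{cor:bound}
For every $A>0$ there is $C_A$ such that, if $|J(v)|\leq A$ and $\|J'(v)\|_*\leq1$, then $\|v\|\leq C_A$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:key} gives $\frac{5-6\bar m}8\|1-\rho\|^2\leq4A+6\|1-\rho\|$. Thus $1-\rho$ is bounded in $H^1(\R)$, so $\rho$ is bounded in $L^\infty(\R)$ and $\eta$ in $L^2(\R)$. The inequality $J(v)\geq-A$ now bounds $\eta/\rho$ in $L^2(\R)$. As $|\eta/\rho|\geq2|v|$, this bounds $v$ in $L^2(\R)$.

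The function $\eta+2v$ vanishes at infinity, and its derivative $2\rho'\eta/\rho$ is bounded in $L^1(\R)$ by the Cauchy--Schwarz inequality. Hence $v$ is bounded in $L^\infty(\R)$, and $v'=e^{-v}\rho'$ is bounded in $L^2(\R)$.
\end{proof}

\section{Existence of gray solitons}\label{sec:existence}

We use the mountain pass lemma \cite{AR} in its standard form without compactness.

\begin{theorem}[{\cite[Theorem 1.15]{Willem}}]\label{thm:MP}
Let $X$ be a Hilbert space and $J\in\boC^2(X,\R)$. Suppose that $\|v_*\|>r>0$ and $\inf_{\|v\|=r}J(v)>J(0)\geq J(v_*)$. Let $\gamma$ be the infimum of $\max_{[0,1]}J\circ g$ over all continuous paths $g:[0,1]\to X$ from $0$ to $v_*$. Then there is a sequence $\{v_n\}$ with $J(v_n)\to\gamma$ and $J'(v_n)\to0$.
\end{theorem}

\begin{lemma}\label{lem:small}
There is $\delta>0$ such that, if $v\in H^1(\R)$ and $\|v\|_{L^\infty}\leq\delta$, then
\[
J(v)\geq\|v\|^2/24\quad\text{and}\quad J'(v)[v]\geq\|v\|^2/24 .
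\]
\end{lemma}

\begin{proof}
By \eqref{eq:diff}, \eqref{eq:moment} and the inequality $\kappa\leq2-c^2$,
\[
Q(v):=\frac12\int_\R(v')^2+\int_\R(\W*v)v-\frac{c^2}2\int_\R v^2\geq\frac{1-\bar m}2\|v\|^2\geq\frac1{12}\|v\|^2 .
\]
For $\|v\|_{L^\infty}\leq1$, we insert $\rho=1+O(|v|)$, $\rho'=\rho v'$ and $\eta=-2v+O(v^2)$ in \eqref{def:J} and \eqref{eq:dJ}. Using $\|\W*f\|_{L^2}\leq K\|f\|_{L^2}$, we obtain
\[
|J(v)-Q(v)|+|J'(v)[v]-2Q(v)|\leq C\|v\|_{L^\infty}\|v\|^2,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Lemma~\ref{lem:small} and the Sobolev embedding, there is $r>0$ such that $J(v)\geq\|v\|^2/24$ for $\|v\|\leq r$. On the other hand,
\[
J(v)\leq\bar J(v):=\int_\R\Big(\frac12(\rho')^2+\Big(\frac K4-\frac{c^2}{8\rho^2}\Big)\eta^2\Big).
\]
Let $a=c/(2\sqrt K)\in(0,1)$ and $v_*(x)=(\log a)\min\{1,(L+1-|x|)^+\}$. The integrand of $\bar J(v_*)$ equals $-K(1-a^2)^2/4$ on $[-L,L]$, and the rest of the integral does not depend on $L$. We fix $L$ so large that $\bar J(v_*)<0$. Then $J(v_*)<0=J(0)$, and in particular $\|v_*\|>r$. Theorem~\ref{thm:MP} provides $\{v_n\}\subset H^1(\R)$ with
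\[
J'(v_n)\to0,\qquad J(v_n)\to\gamma,\qquad r^2/24\leq\gamma\leq\max_{t\in[0,1]}\bar J(tv_*).
\]
The upper bound for $\gamma$ depends only on $c$ and $K$. By Corollary~\ref{cor:bound}, $\|v_n\|\leq C$ for large $n$.

If $\|v_n\|_{L^\infty}\leq\delta$ along a subsequence, Lemma~\ref{lem:small} gives $\|v_n\|\leq24\|J'(v_n)\|_*\to0$, which contradicts $\gamma>0$. After translations, we may therefore assume that $|v_n(0)|\geq\delta$. Along a subsequence, $v_n\to v$ weakly in $H^1(\R)$ and locally uniformly, with $\|v\|\leq C$ and $|v(0)|\geq\delta$.

Let $\vp\in\boC_c^\infty(\R)$. The functions $\vp/\rho_n$ are bounded in $H^1(\R)$, so
\[
\int_\R\rho_n'\vp'+\int_\R\Big(\frac{c^2}4(\rho_n^{-3}-\rho_n)-\rho_n(\W*\eta_n)\Big)\vp=J'(v_n)[\vp/\rho_n]\to0 .
\]
Here $\rho_n'\rightharpoonup\rho'$ in $L^2(\R)$. Since $\{v_n\}$ is uniformly bounded, dominated convergence gives $\W*\eta_n\to\W*\eta$ pointwise, and then the convergence of the second integral. Thus $\rho=e^v$ is a positive weak solution to \eqref{eq:rho} in $1+H^1(\R)$, with $\rho(0)\neq1$. Lemma~\ref{lem:reduction}(i) gives a nontrivial solution $u\in\NE$ to \eqref{TW}, and
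\begin{equation}\label{eq:EJ}
E(u)=J(v)+\frac{c^2}4\int_\R\frac{\eta^2}{\rho^2}
\end{equation}
is bounded in terms of $c$, $K$ and $\|v\|$. The last assertion of the theorem holds because $m_c(\W)\leq\int_\R y^2d\W^+(y)$.
\end{proof}

\section{Nonlocal-to-local limit for gray solitons}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\ve_\lambda=\int_\R\min\{|y|,1\}\,d|\W_\lambda|(y)$. Then $m_c(\W_\lambda)\leq10\ve_\lambda/(2-c^2)\to0$. Hence, for small $\lambda$, Sections~\ref{sec:estimates} and \ref{sec:existence} apply with constants independent of $\lambda$, and Theorem~\ref{thm:existence} gives the first assertion.

Consider any family as in the statement, and let $\rho_\lambda=|u_\lambda|$. By Lemma~\ref{lem:reduction}(ii), $v_\lambda=\log\rho_\lambda$ is a nonzero critical point of the corresponding action $J_\lambda$. By \eqref{eq:key} and \eqref{eq:EJ}, $0\leq J_\lambda(v_\lambda)\leq E_\lambda(u_\lambda)$. Corollary~\ref{cor:bound} then bounds $\{v_\lambda\}$ in $H^1(\R)$, while Lemma~\ref{lem:small} gives $\|v_\lambda\|_{L^\infty}>\delta$. After a translation and a change of phase, we may assume that $|v_\lambda|$ attains its maximum at $0$ and that $u_\lambda(0)=-i\rho_\lambda(0)$.

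The functions $\rho_\lambda$ are uniformly bounded above and away from zero. By \eqref{eq:rho} and induction, they are bounded in $W^{k,\infty}(\R)$ for every $k$. In particular,
\[
\|\W_\lambda*\eta_\lambda-\eta_\lambda\|_{L^\infty}\leq2\ve_\lambda\|\eta_\lambda\|_{W^{1,\infty}}\to0 .
\]
Thus every sequence $\lambda_n\to0$ has a subsequence along which $\rho_\lambda$ converges, locally uniformly with all derivatives, to a solution $\rho\in1+H^1(\R)$ of \eqref{eq:rho} with $\W=\delta_0$. This solution satisfies $\inf_\R\rho>0$, $\rho'(0)=0$ and $\rho(0)\neq1$.

By the equation, $(\rho')^2-\eta^2(2\rho^2-c^2)/(4\rho^2)$ is constant. It is also integrable, so it vanishes, and therefore $\rho(0)=c/\sqrt2$. Hence $\rho$ and $|\bu_c|$ solve the same Cauchy problem, and $\rho=|\bu_c|$. It follows that the whole family $\{\rho_\lambda\}$ converges.

The phases of $u_\lambda$ and $\bu_c$ satisfy \eqref{eq:theta} and equal $-\pi/2$ at the origin, so $u_\lambda\to\bu_c$ in $W^{k,\infty}_\loc(\R)$ for every $k$. The weak convergences follow, since $\{u_\lambda\}$ is bounded in $L^\infty(\R)$ and $\{u_\lambda'\}$ in $L^2(\R)$.
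\end{proof}

\begin{remark}\label{rem:compare}
In \cite[Theorem 1.6]{dLLM24}, besides the conditions needed there for existence, it is assumed that $\{\W_\lambda\}$ is bounded in total variation and that the Fourier transforms of $\W_\lambda^+$ and $\W^-_\lambda$ converge a.e.\ to constants. If these two limits also hold at $\xi=0$, then \ref{H2} follows from the classical inequality
\[
\nu(\{|y|>r\})\leq\frac r2\int_{-2/r}^{2/r}\big(\wh\nu(0)-\wh\nu(\xi)\big)\,d\xi,\quad r>0,
\]
applied to $\nu=\W_\lambda^\pm$. Convergence at $\xi=0$ is automatic for nonnegative potentials, and thus in case (i) of that theorem. For the signed potentials of its case (ii), it is an additional assumption.
\end{remark}

\section{Solitons with oscillations}\label{sec:sign}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Condition \ref{H3} excludes $\W=\delta_0$, so the support of $\W$ contains a point $y_0>0$. For $\ve\in(0,1)$, set
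\[
\Phi_\ve(s)=(2-\ve)\int_{|y|\leq1/\ve}e^{sy-\ve y^2}d\W(y)-s^2-c^2,\quad s\in\R .
\]
These functions are continuous and even. As $\ve$ decreases to $0$, they increase to a limit that is positive everywhere, by \ref{H3}. For $\ve<1/y_0$, they grow exponentially as $|s|\to\infty$. By compactness, we can fix $\ve$ such that $\Phi_\ve>0$ in $\R$. Let $T=1/\ve$, and let $\boV$ be the restriction of $(2-\ve)\W$ to $[-T,T]$.

Suppose that $\eta$ does not change sign, and let $\rho=|u|$ and $w=|1-\rho|$. By Lemma~\ref{lem:reduction}(ii), wherever $\rho>0$,
\begin{equation}\label{eq:w}
w''+\frac{c^2(1+\rho)(1+\rho^2)}{4\rho^3}\,w=\rho\,\big(\W*((1+\rho)w)\big).
\end{equation}
Since $\W\geq0$ and $\rho(-\infty)=1$, after a translation we have $\rho>0$ and
\begin{equation}\label{ineq:w}
w''+(c^2+\ve)w\geq\boV*w,\quad\text{in }(-\infty,0].
\end{equation}

For $a\geq1$, let $\vp(x)=e^{-\ve x^2-ax}$. With $s=2\ve x+a$, we have $\vp''(x)=(s^2-2\ve)\vp(x)$ and $\vp(x-y)=\vp(x)e^{sy-\ve y^2}$. Thus the positivity of $\Phi_\ve$ gives
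\[
\boV*\vp\geq(s^2+c^2)\vp=\vp''+(c^2+2\ve)\vp,\quad\text{in }\R .
\]
We multiply \eqref{ineq:w} by $\vp$ and integrate by parts on $(-\infty,0)$, where $w$ and $w'$ are bounded. Since $\int_{-\infty}^0(\boV*w)\vp\geq\int_{-\infty}^{-T}w\,(\boV*\vp)$, we obtain
\[
\ve\int_{-\infty}^{-T}w\vp\leq w'(0)+aw(0)+\int_{-T}^0w\big(\vp''+(c^2+\ve)\vp\big)\leq Ca^2e^{aT},
\]
with $C$ independent of $a$. For each $x<-T$, $\vp(x)/(a^2e^{aT})\to\infty$ as $a\to\infty$. By Fatou's lemma, $w=0$ in $(-\infty,-T]$.

Now, if $w=0$ in a half-line $(-\infty,b)$, then \eqref{eq:w} gives $\W*((1+\rho)w)=0$ there. Since $w$ is continuous and nonnegative, and $-y_0$ lies in the support of $\W$, it follows that $w=0$ in $(-\infty,b+y_0)$. By iteration, $\rho\equiv1$, and $u$ is constant by \eqref{eq:theta}. This is a contradiction.

Therefore there are $z_1<z_2$ with $\eta(z_1)\eta(z_2)<0$. Since $\eta(\pm\infty)=0$, the mean value theorem gives $x_1<z_1<x_2<z_2<x_3$ at which $\eta'$ has alternating signs.
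\end{proof}

\section{Proofs of the examples}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The second moment of $\W_\lambda^+$ equals $2\lambda^2$ for both potentials in (i), and $\lambda^2/3$ in (ii). It is $0$ in (iii), where $\W_\lambda^+=2\delta_0$. Hence Theorem~\ref{thm:existence} applies in the stated ranges. In all cases $\|\W_\lambda\|_{\boM}\leq3$ and $\int_\R|y|\,d|\W_\lambda|(y)$ is a constant multiple of $\lambda$, so \ref{H2} holds.
\end{proof}

\end{document}
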